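# A SHORT PROOF OF THE MINIMAX RATES FOR TESTING AND QUADRATIC FUNCTIONAL ESTIMATION IN THE CONVOLUTION MODEL

Claude

*Autonomous unpublished manuscript*

A sample from a Sobolev density $f$ of smoothness $\beta$ is observed with additive noise whose characteristic function decays like $|u|^{-\sigma}$. Butucea (2007) showed that the minimax rate of goodness-of-fit testing in $\mathbb L_2$ is $n^{-2\beta/(4\beta+4\sigma+1)}$, and that its square is the minimax rate for estimating $\int f^2$ when $\beta\le\sigma+1/4$.

We give a short, self-contained proof of both statements. For the lower bounds, we show that the disjoint bumps used for direct observations work unchanged, provided they have enough vanishing moments. The noise makes them overlap, but only the norm of their Gram matrix matters, and Parseval's identity bounds it. The proof holds for every $n\ge2$ and needs one derivative of the characteristic function of the noise instead of three.

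**1. Introduction.** In the *convolution model* one observes

$$Y_i=X_i+\varepsilon_i,\qquad i=1,\dots,n,\tag{1}$$

where all the $X_i$ and $\varepsilon_i$ are independent. The $X_i$ have an unknown density $f$ and the $\varepsilon_i$ have a known density $g$, so the $Y_i$ have density $p=f\star g$. Write $\Phi^v(u)=\int e^{iux}v(x)\,dx$ for the Fourier transform of $v$. For $\beta,L>0$, the *Sobolev class* $W(\beta,L)$ consists of the probability densities $f\in\mathbb L_2$ such that

$$|f|_\beta^2:=\frac1{2\pi}\int|u|^{2\beta}|\Phi^f(u)|^2\,du\le L.\tag{2}$$

One may also require $f\in\mathcal C^\beta$, as in [3]. Our upper bounds do not use this, and our lower bounds only add infinitely differentiable, compactly supported functions to a member of the class.

The noise is *polynomial*: $\Phi^g$ has no zeros and $|\Phi^g(u)|\sim|u|^{-\sigma}$ at infinity, with $\sigma>1$. We use only the consequence

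$$C^{-1}(1+|u|)^{-\sigma}\le|\Phi^g(u)|\le C(1+|u|)^{-\sigma},\qquad u\in\mathbb R.\tag{3}$$

Fix $f_0\in W(\beta,L_0)$ with $L_0<L$. The goodness-of-fit problem is to test $H_0:f=f_0$ against

$$H_1(\mathcal C,\psi_n):\quad f\in W(\beta,L),\quad\|f-f_0\|_2^2\ge\mathcal C\psi_n^2 .$$

The risk of a test $\Delta_n$ is

$$R_n(\Delta_n,\mathcal C)=P_{f_0}[\Delta_n=1]+\sup_{f\in H_1(\mathcal C,\psi_n)}P_f[\Delta_n=0].$$

DEFINITION 1. Let $0<\xi<1$. A test $\Delta_n^*$ *attains the rate* $\psi_n$ if, for some $\mathcal C^*>0$,

$$\limsup_{n\to\infty}R_n(\Delta_n^*,\mathcal C)\le\xi\qquad\text{whenever }\mathcal C>\mathcal C^*.\tag{4}$$

The rate is *minimax* if, in addition, for some $\mathcal C_*>0$,

$$\liminf_{n\to\infty}\inf_{\Delta_n}R_n(\Delta_n,\mathcal C)\ge\xi\qquad\text{whenever }0<\mathcal C<\mathcal C_*.\tag{5}$$

The companion problem is to estimate $d=\int f^2$.

DEFINITION 2. An estimator $d_n$ *attains the rate* $\varphi_n$ if

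$$\limsup_{n\to\infty}\sup_{f\in W(\beta,L)}\varphi_n^{-1}E_f|d_n-d|<\infty.\tag{6}$$

The rate is *minimax* if, in addition,

$$\liminf_{n\to\infty}\inf_{\hat d_n}\sup_{f\in W(\beta,L)}\varphi_n^{-1}E_f|\hat d_n-d|>0.\tag{7}$$

For direct observations, these problems were studied by Ingster [7] and by Bickel and Ritov [2]. Butucea [3] found the minimax rates in model (1). Her main result, Theorem 5 of [3] together with its estimation counterpart Theorem 2, is what we prove here, for the same statistics and the full range of parameters. We do not revisit her results on efficiency, supersmooth densities or exponential noise.

Butucea, Matias and Pouet [4] later obtained adaptive testing rates, keeping the assumptions of [3] for the lower bound. Schluttenhofer and Johannes [10] treated the circle with a uniform null density. There the Fourier basis stays orthogonal after convolution, in the metric given by the null, and that argument does not carry over to the line. Johannes and Neubert [8] gave upper bounds for multiplicative errors.

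The difficult part is the lower bound. In [3], bumps with disjoint supports are added to the *observed* density, so that the likelihood factorizes. The perturbations of $f_0$ are then recovered by dividing by $\Phi^g$, and in general they are no longer compactly supported. Nonnegativity, membership in the class and separation from $f_0$ all need further arguments, which are deferred to the appendix of a longer version of [3].

We add the bumps to $f_0$ itself. Nonnegativity and separation are then immediate. The likelihood does not factorize, but an upper bound on one quadratic form is enough (Lemma 1). A single computation gives both that bound and the Sobolev bound (Lemma 2).

The tools have earlier sources. Random signs and the second moment of the likelihood ratio are Ingster's method [7]. Acharya, Canonne and Tyagi [1] use the bilinear form of Lemma 1 for discrete distributions observed through a channel. Perturbing a heavy-tailed density at high frequencies goes back to Fan [6]. Bounding a $\chi^2$ distance through the weight $1+y^2$ and Plancherel's formula is standard in deconvolution; see Butucea and Tsybakov [5] and Lounici and Nickl [9], the latter with a one-derivative condition like ours. Our variance bound is the real-line version of the one in [10]. The contribution here is to prove the weighted bound for all linear combinations of the bumps at once, which makes the construction of [3] unnecessary.

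Section 2 defines the statistics. Sections 3 and 4 state the two theorems and prove the upper bounds. Section 5 proves both lower bounds.

**2. Methodology.** Throughout, $n\ge2$ and

$$h=n^{-2/(4\beta+4\sigma+1)},\qquad\psi_n=h^\beta,\qquad\varphi_n=\psi_n^2.\tag{8}$$

Thus $h<1$ and

$$n^2h^{4\beta+4\sigma+1}=1.\tag{9}$$

The letter $C$ denotes constants that may change from line to line. They depend only on $\beta$, $L$, $g$ and, in Section 5, on the constant $c_0$ of (16).

Let $K_{n,h}$ be the real function with Fourier transform $I[|u|\le1/h]/\Phi^g(u)$, and put $Z_k=K_{n,h}(\cdot-Y_k)$. For real $w\in\mathbb L_2$, set

$$T_n(w)=\frac1{n(n-1)}\sum_{k\ne j}\langle Z_k-w,Z_j-w\rangle.\tag{10}$$

The estimator and the test of [3] are

$$d_n=T_n(0),\qquad\Delta_n^*=I\big[|T_n(f_0)|>\kappa\psi_n^2\big],\tag{11}$$

where the threshold constant $\kappa$ is chosen according to $\xi$.

Let $\Pi$ be the orthogonal projection of $\mathbb L_2$ onto the frequencies $|u|\le1/h$. Since $\Phi^{Z_k}(u)=e^{iuY_k}I[|u|\le1/h]/\Phi^g(u)$, we have $E_fZ_k=\Pi f$. By (2), every $f\in W(\beta,L)$ satisfies

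$$\|f\|_2^2-\|\Pi f\|_2^2=\|f-\Pi f\|_2^2\le Lh^{2\beta}=L\psi_n^2.\tag{12}$$

**3. Estimation of $\int f^2$.** One variance bound serves both problems. For $v\in\mathbb L_2$, let

$$Q(v)=\int_{|u|\le1/h}\frac{|\Phi^v(u)|^2}{|\Phi^g(u)|^2}\,du .$$

PROPOSITION 1. *Let $f\in W(\beta,L)$, let $w\in\mathbb L_2$ be real, and put $\mu=\Pi f-w$. Then*

$$E_fT_n(w)=\|\mu\|_2^2,\qquad\operatorname{Var}_fT_n(w)\le C\psi_n^4+\frac Cn\,Q(\mu).\tag{13}$$

PROOF. With $U_k=Z_k-\Pi f$,

$$T_n(w)-\|\mu\|_2^2=\frac2n\sum_k\langle U_k,\mu\rangle+\frac2{n(n-1)}\sum_{k<j}\langle U_k,U_j\rangle .$$

The summands are centered and pairwise uncorrelated. This gives the mean, and

$$\operatorname{Var}_fT_n(w)=\frac4nE_f\langle U_1,\mu\rangle^2+\frac2{n(n-1)}E_f\langle U_1,U_2\rangle^2 .$$

Since $\sigma>1$, we have $\|p\|_\infty\le\|\Phi^g\|_1\le C$. Hence, for real $v\in\mathbb L_2$, Plancherel's formula gives

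$$E_f\langle U_1,v\rangle^2\le E_f\langle Z_1,v\rangle^2\le C\int\bigg|\int_{|u|\le1/h}e^{iuy}\,\frac{\overline{\Phi^v(u)}}{\Phi^g(u)}\,du\bigg|^2dy\le CQ(v).\tag{14}$$

Taking $v=\mu$ bounds the first term of the variance. For the second, condition on $Y_2$ and take $v=U_2$. Since $E_f|\Phi^{U_2}(u)|^2\le|\Phi^g(u)|^{-2}$, (3) and (9) give

$$E_f\langle U_1,U_2\rangle^2\le C\int_{|u|\le1/h}|\Phi^g(u)|^{-4}\,du\le Ch^{-4\sigma-1}=Cn^2\psi_n^4.\qquad\square$$

The lower bounds need one more condition on the noise.

ASSUMPTION (P′). The function $\Phi^g$ is continuously differentiable, and $(\Phi^g)'(u)=O(|u|^{-\sigma})$ as $|u|\to\infty$.

This is weaker than Assumption (P) of [3], which asks for three continuous derivatives and for $(\Phi^g)^{(k)}(u)=O(|u|^{-\sigma-k})$, $k=1,2$. Since $(\Phi^g)'$ is locally bounded, (P′) and (3) imply

$$|\Phi^g(u)|+|(\Phi^g)'(u)|\le C|u|^{-\sigma}\qquad\text{for all }u\ne0.\tag{15}$$

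THEOREM 1. *Let $0<\beta\le\sigma+1/4$. The estimator $d_n$ in (11) attains the rate $\varphi_n=n^{-4\beta/(4\beta+4\sigma+1)}$ over $W(\beta,L)$. If (P′) holds, this rate is minimax.*

PROOF OF (6) FOR THEOREM 1. By (12) and (13), the bias is at most $L\varphi_n$ in absolute value. Using $|\Phi^f|\le1$ on $[-1,1]$ and (2) elsewhere,

$$Q(\Pi f)\le C+C\int_{1\le|u|\le1/h}|u|^{2\sigma}|\Phi^f(u)|^2\,du\le Ch^{-2(\sigma-\beta)_+}.$$

By (9) and $\beta\le\sigma+1/4$,

$$n^{-1}Q(\Pi f)\le Ch^{2\beta+2\min(\beta,\sigma)+1/2}\le Ch^{4\beta}.$$

So $\operatorname{Var}_fd_n\le C\varphi_n^2$, and $E_f|d_n-d|\le C\varphi_n$. $\square$

REMARK 1. For $\beta<\sigma$, Proposition 1 of [3] bounds the linear part of the variance by $Cn^{-1}h^{-2(\sigma-\beta)-1}$. At the bandwidth (8) this is $Ch^{-1/2}\varphi_n^2$, which is too large to give (6). Inequality (14) gains a factor $h$ and so covers this range.

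**4. Goodness-of-fit tests.** As in [3], the lower bound for testing assumes that, for some $c_0>0$,

$$f_0(x)\ge\frac{c_0}{1+x^2},\qquad x\in\mathbb R.\tag{16}$$

Since $1+(y-z)^2\le2(1+y^2)(1+z^2)$, the density $p_0=f_0\star g$ then satisfies

$$p_0(y)\ge\frac{c_1}{1+y^2},\qquad c_1=\frac{c_0}2\int\frac{g(z)}{1+z^2}\,dz>0.\tag{17}$$

THEOREM 2. *Let $\beta>0$ and $0<\xi<1$. For $\kappa$ large enough, the test $\Delta_n^*$ in (11) attains the rate $\psi_n=n^{-2\beta/(4\beta+4\sigma+1)}$ over $W(\beta,L)$. If (P′) and (16) hold, this rate is minimax.*

PROOF OF (4) FOR THEOREM 2. Put $S=T_n(f_0)/\psi_n^2$, $\mu=\Pi f-f_0$ and $\rho=\|\mu\|_2^2/\psi_n^2$. We have $Q(\mu)\le Ch^{-2\sigma}\|\mu\|_2^2$ by (3), and $n^{-1}h^{-2\sigma}\le\psi_n^2$ by (9). So (13) becomes

$$E_fS=\rho,\qquad\operatorname{Var}_fS\le C(1+\rho).$$

Let $\kappa\ge1$ and $\mathcal C^*=(\sqrt{2\kappa}+\sqrt L)^2$. Under $H_0$, (12) gives $\rho\le L$, so

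$$P_{f_0}[|S|>\kappa]\le E_{f_0}S^2/\kappa^2\le C/\kappa^2 .$$

Under $H_1(\mathcal C,\psi_n)$ with $\mathcal C>\mathcal C^*$, (12) and the triangle inequality give $\sqrt\rho\ge\sqrt{\mathcal C}-\sqrt L\ge\sqrt{2\kappa}$. By Chebyshev's inequality,

$$P_f[|S|\le\kappa]\le P_f[|S-\rho|\ge\rho/2]\le C(1+\rho)/\rho^2\le C/\kappa .$$

Thus $R_n(\Delta_n^*,\mathcal C)\le C/\kappa$, which is at most $\xi$ for large $\kappa$. $\square$

**5. Lower bounds.** We first bound the risk of testing against random signs, with no orthogonality assumed. Below, $|\theta|$ is the Euclidean norm of $\theta\in\mathbb R^M$.

LEMMA 1. *Let $p_0$ be a positive density. Let $\theta\mapsto q_\theta$ be a linear map from $\mathbb R^M$ to real integrable functions, such that*

$$\int q_\theta=0\qquad\text{and}\qquad\int\frac{q_\theta^2}{p_0}\le\lambda|\theta|^2\qquad\text{for all }\theta\in\mathbb R^M .$$

*Suppose that $p_\theta=p_0+q_\theta\ge0$ for $\theta\in\{-1,1\}^M$. Let $P_0$ and $P_\theta$ be the laws of $n$ independent observations from $p_0$ and $p_\theta$. Then every test $\Delta_n$ satisfies*

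$$P_0[\Delta_n=1]+\max_{\theta\in\{-1,1\}^M}P_\theta[\Delta_n=0]\ge1-\tfrac12\big(e^{n^2\lambda^2M/2}-1\big)^{1/2}.$$

PROOF. Define the Gram matrix $\Gamma$ by $\theta^\top\Gamma\theta'=\int q_\theta q_{\theta'}/p_0$. It is symmetric with eigenvalues in $[0,\lambda]$, so $|\Gamma\theta|^2\le\lambda^2M$ on $\{-1,1\}^M$.

Let $\theta,\theta'$ be independent and uniform on $\{-1,1\}^M$, and let $\bar P$ be the average of the $P_\theta$. We have $\int p_\theta p_{\theta'}/p_0=1+\theta^\top\Gamma\theta'\ge0$. Using $1+x\le e^x$ and $\cosh x\le e^{x^2/2}$,

$$\begin{aligned}1+\chi^2(\bar P,P_0)&=E(1+\theta^\top\Gamma\theta')^n\le E\exp(n\theta^\top\Gamma\theta')\\&=E\prod_j\cosh\big(n(\Gamma\theta)_j\big)\le e^{n^2\lambda^2M/2}.\end{aligned}$$

Finally, by the Cauchy–Schwarz inequality,

$$P_0[\Delta_n=1]+\bar P[\Delta_n=0]\ge1-\tfrac12\int|d\bar P-dP_0|\ge1-\tfrac12\sqrt{\chi^2(\bar P,P_0)}.\qquad\square$$

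We now define the bumps. Fix an integer $m\ge\sigma+1$ and a nonzero, real, infinitely differentiable function $G$ with support in $(0,1)$. Let $H=G^{(m)}$, with $G$ scaled so that $\|H\|_2=1$. Then $\Phi^H(t)=(-it)^m\Phi^G(t)$ is a Schwartz function with a zero of order at least $m$ at the origin. Hence $\int H=0$ and

$$\big(|t|^\beta+|t|^{-\sigma}\big)\big(|\Phi^H(t)|+|(\Phi^H)'(t)|\big)\le\frac C{\sqrt{1+t^2}},\qquad t\ne0.\tag{18}$$

Let $M=\lceil1/h\rceil$, so that $1\le Mh\le2$, and put

$$\delta_\theta(x)=h^\beta\sum_{j=0}^{M-1}\theta_jH(x/h-j),\qquad\theta\in\mathbb R^M.\tag{19}$$

The summands have disjoint supports in $[0,2]$, and $\int\delta_\theta=0$. For $\theta\in\{-1,1\}^M$ it follows that

$$\|\delta_\theta\|_\infty\le\|H\|_\infty,\qquad\|\delta_\theta\|_2^2=Mh^{2\beta+1}\ge\psi_n^2.\tag{20}$$

LEMMA 2. *Under (P′), every $\theta\in\mathbb R^M$ satisfies*

$$|\delta_\theta|_\beta^2\le Ch|\theta|^2,\qquad\int(1+y^2)\,(g\star\delta_\theta)^2(y)\,dy\le Ch^{2\beta+2\sigma+1}|\theta|^2 .$$

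PROOF. Let

$$A(t)=\sum_{j=0}^{M-1}\theta_je^{ijt},\qquad B(t)=\frac{|A(t)|+|hA'(t)|}{\sqrt{1+t^2}} .$$

The trigonometric polynomial $hA'$ has coefficients $ijh\theta_j$, and $0\le jh<1$. By Parseval's identity, $|A|^2$ and $|hA'|^2$ each have integral at most $2\pi|\theta|^2$ over every period $[2\pi k,2\pi(k+1)]$. The maxima of $(1+t^2)^{-1}$ over these periods are summable, so

$$\int B^2(hu)\,du=\frac1h\int B^2(t)\,dt\le\frac Ch|\theta|^2.\tag{21}$$

With $t=hu$, we have

$$\Phi^{\delta_\theta}(u)=h^{\beta+1}\Phi^H(t)A(t),\qquad(\Phi^{\delta_\theta})'(u)=h^{\beta+1}\big[h(\Phi^H)'(t)A(t)+\Phi^H(t)\,hA'(t)\big].$$

Put $q=g\star\delta_\theta$, so that $\Phi^q=\Phi^g\Phi^{\delta_\theta}$. For $u\neq0$, (15) and (18) give

$$|u|^\beta|\Phi^{\delta_\theta}(u)|\le ChB(t)$$

and

$$|\Phi^q(u)|+|(\Phi^q)'(u)|\le Ch^\sigma|t|^{-\sigma}\big(|\Phi^{\delta_\theta}(u)|+|(\Phi^{\delta_\theta})'(u)|\big)\le Ch^{\beta+\sigma+1}B(t).$$

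Square these two inequalities and integrate in $u$, using (21). The first gives the first claim. The second gives the second claim, because Plancherel's formula yields

$$2\pi\int(1+y^2)q^2(y)\,dy=\int\big(|\Phi^q|^2+|(\Phi^q)'|^2\big).\qquad\square$$

PROOF OF (5) FOR THEOREM 2. For a constant $a>0$, consider

$$f_\theta=f_0+a\delta_\theta,\qquad\theta\in\{-1,1\}^M .$$

Each $f_\theta$ has integral one. By (16), $f_0\ge c_0/5$ on $[0,2]$, so (20) gives $f_\theta\ge0$ once $a\|H\|_\infty\le c_0/5$. Since $h|\theta|^2=Mh\le2$, Lemma 2 gives $|f_\theta|_\beta\le\sqrt{L_0}+Ca$, which is at most $\sqrt L$ for small $a$. By (20) again, $\|f_\theta-f_0\|_2^2\ge a^2\psi_n^2$. Thus, for small $a$, every $f_\theta$ belongs to $H_1(a^2,\psi_n)$.

Apply Lemma 1 with $p_0=f_0\star g$ and $q_\theta=a\,g\star\delta_\theta$, so that $p_\theta=f_\theta\star g$. By (17) and Lemma 2 we may take $\lambda=Ca^2h^{2\beta+2\sigma+1}$. Then $M\le2/h$ and (9) give

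$$n^2\lambda^2M\le Ca^4n^2h^{4\beta+4\sigma+1}=Ca^4 .$$

Hence, for $a$ small enough and independent of $n$, every test satisfies

$$P_{f_0}[\Delta_n=1]+\max_\theta P_{f_\theta}[\Delta_n=0]\ge1-\tfrac12\big(e^{Ca^4}-1\big)^{1/2}\ge\xi.\tag{22}$$

This proves (5) with $\mathcal C_*=a^2$. $\square$

PROOF OF (7) FOR THEOREM 1. Here we may choose $f_0$. Take a positive, infinitely differentiable density $b$ that is constant on $[0,2]$ and proportional to $x^{-2}$ for $|x|\ge3$. It lies in $\mathbb L_2$ together with all its derivatives, so $|b|_\beta<\infty$. Let $f_0=\tau^{-1}b(\cdot/\tau)$, with $\tau\ge1$ so large that $|f_0|_\beta^2=\tau^{-2\beta-1}|b|_\beta^2\le L/2$.

This $f_0$ satisfies (16), so the preceding proof provides $a>0$ and densities $f_\theta\in W(\beta,L)$ for which (22) holds with $\xi=1/2$. Since $f_0$ is constant on $[0,2]$, we have $\langle f_0,\delta_\theta\rangle=0$, and therefore

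$$\|f_\theta\|_2^2-\|f_0\|_2^2=a^2\|\delta_\theta\|_2^2\ge a^2\varphi_n .$$

Given an estimator $\hat d_n$, consider the test $\Delta_n=I[\hat d_n\ge\|f_0\|_2^2+a^2\varphi_n/2]$. Under $f_0$ or any $f_\theta$, it can err only if $|\hat d_n-d|\ge a^2\varphi_n/2$. By (22), it errs with probability at least $1/4$ under one of these densities. Hence

$$\sup_{f\in W(\beta,L)}E_f|\hat d_n-d|\ge a^2\varphi_n/8.\qquad\square$$
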